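\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=27mm,right=27mm,top=27mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\pow}{\mathscr P}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\M}{\mathrm M}
\newcommand{\UHS}{\mathrm U^{\mathrm{HS}}}
\newcommand{\MHS}{\mathrm M^{\mathrm{HS}}_\infty}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
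\newcommand{\axioms}{\mathrm{OCA}+\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of trace-norm rigidity]{A short proof of trace-norm rigidity for\\ reduced products of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Bondt and Thom that, under $\axioms$, every isomorphism between tracial reduced products of finite dimensional unitary groups is trivial. The set theoretic input is the same metric lifting theorem, and the two group theoretic steps are replaced. Coordinates are recognised by determining the direct factors of the reduced product. An isomorphism of product form may be assumed, after splitting the coordinates and inverting, not to increase dimensions, and is then identified by Plancherel's formula.
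\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Working under forcing axioms, De Bondt and Thom determined the isomorphisms between metric reduced products of symmetric groups in~\cite{DT1}, and those between metric reduced products of unitary groups in~\cite{DT2}. In the unitary case distances are measured in the \emph{trace norm}
\[
\|x\|_2=\tau(x^*x)^{1/2},\qquad \tau=\tfrac1k\tr,\qquad x\in\M_k(\bbC).
\]
Their main rigidity theorem \cite[Theorem~4.5]{DT2} assumes $\axioms$. It says that every abstract group isomorphism is built from an almost permutation of the coordinates, a negligible change of dimensions, and automorphisms of the factors. We give a short proof of this statement, which is Theorem~\ref{thm:main} below.

\begin{notation}
Throughout, $\bk=(k_n)_n$ and $\bl=(l_n)_n$ are sequences of positive integers tending to infinity. The group $\UHS[\bk]$ is $\prod_n\U(k_n)$ modulo the sequences with $\|u_n-1\|_2\to0$, and $[u_n]_n$ is the class of $(u_n)_n$. For $S\subseteq\bbN$, the relation $[u_n]_n=_S[v_n]_n$ means that $\|u_n-v_n\|_2\to0$ along $S$; it always holds if $S$ is finite. We use the same notation for the reduced product $\prod_nX_n/\Fin$ of arbitrary metric spaces, in which two sequences are identified when their distance tends to zero.

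A map is \emph{of product form} if it can be written as $[u_n]_n\mapsto[h_n(u_n)]_n$ for some maps $h_n$. An \emph{almost permutation} is a bijection $f$ between cofinite subsets of $\bbN$, extended arbitrarily to $\bbN$. It gives an isomorphism
\[
\psi_f\colon\UHS[\bk]\to\UHS[\bk\circ f],\qquad [u_n]_n\mapsto[u_{f(n)}]_n.
\]
If $k_n/l_n\to1$, padding with identity blocks gives a canonical isomorphism $\Gamma\colon\UHS[\bk]\to\UHS[\bl]$, recalled in Subsection~\ref{subsec:prelim}.
\end{notation}

Following \cite{DT2}, call an isomorphism $\varphi\colon\UHS[\bk]\to\UHS[\bl]$ \emph{trivial} if there are an almost permutation $f$ with $k_{f(n)}/l_n\to1$ and automorphisms $\alpha_n\in\Aut(\U(l_n))$ such that
\[
\varphi=\alpha\circ\Gamma\circ\psi_f,\qquad\text{where }\alpha([v_n]_n)=[\alpha_n(v_n)]_n.
\]
The forcing axioms enter only through the following theorem of De Bondt and Vignati, which builds on \cite{DFV} and is also quoted in \cite{DT2}. It concerns metric spaces without any algebraic structure.

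\begin{theorem}[{\cite[Theorem~2.3]{DV}}]\label{thm:lifting}
Assume $\axioms$. Let $X_n,Y_n$ be separable metric spaces of uniformly bounded diameter, and let $\varphi\colon\prod_nX_n/\Fin\to\prod_nY_n/\Fin$ be a map. Suppose that there is $\theta\in\Aut(\pow(\bbN)/\Fin)$ such that $a=_Sb$ implies $\varphi(a)=_{\theta(S)}\varphi(b)$ for all $a,b,S$. Then there are an almost permutation $f$ and maps $h_n\colon X_{f(n)}\to Y_n$ such that $\varphi([x_n]_n)=[h_n(x_{f(n)})]_n$ for all $(x_n)_n$.
\end{theorem}

As in \cite{DT1,DT2}, this leaves two statements to be proved in $\mathsf{ZFC}$.
\begin{enumerate}
\item[(CR)] \textbf{Coordinate recognition.} Every isomorphism $\UHS[\bk]\to\UHS[\bl]$ admits a $\theta$ as in Theorem~\ref{thm:lifting}.
\item[(PF)] \textbf{Product-form rigidity.} Every isomorphism of product form is trivial, with $f$ the identity.
\end{enumerate}

In \cite{DT2}, the proof of (PF) starts from a stability theorem for compact groups, adapted from \cite{dCOT} and extending \cite{GH}. It continues with a classification of almost surjective homomorphisms $\U(k)\to\U(l)$, where large $l$ is excluded by covering number estimates, the volume formula for $\U(k)$ and Bishop--Gromov comparison. Our starting point is that large $l$ need not be considered. The inverse of an isomorphism of product form is again of product form, so we may assume $l\le k$. In this range Plancherel's formula on $\SU(k)$ leaves room only for the standard representation and its conjugate, and a single eigenvector supplies the conjugating unitary. Neither the general stability theorem nor the classification is needed.

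The Fourier computation in Step~1 of the proof of Theorem~\ref{thm:stab} is that of Moore and Russell~\cite{MR}, who used it to rule out low-dimensional almost representations of finite quasirandom groups. It goes back to the analysis in \cite{BCHKS} of the Blum--Luby--Rubinfeld test~\cite{BLR}. What we need is the case of near equality in the Moore--Russell bound. The idea of extracting almost intertwiners from large Fourier coefficients is central to the work of Gowers and Hatami~\cite{GH}. The use of finite nets to obtain measurability is taken from \cite{DT2}.

The proof of (CR) in \cite{DT2} defines the absolute trace of involutions in group theoretic terms, appeals to a result on automorphisms of MV-algebras, and then uses the bounded normal generation theorem of \cite{DoT}. We show instead that the direct factors of $\UHS[\bk]$ are the subgroups supported on a set of coordinates. This takes one application of Schur's lemma and the fact, also used in \cite{DT2}, that every element is a commutator. For the role of perfectness and indecomposability in recognising coordinates of discrete groups, see \cite{FGT}.

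Section~\ref{sec:stab} contains the estimate for almost representations of $\SU(k)$, and Section~\ref{sec:groups} proves (PF), (CR) and the rigidity theorem. Section~\ref{sec:algebras} records the consequence for matrix algebras. Besides Theorem~\ref{thm:lifting}, we use only textbook representation theory of compact groups. We do not reprove the separate results of \cite{DT2} on almost surjective homomorphisms and on center-preserving $*$-homomorphisms.

\section{Low-dimensional stability in trace norm}\label{sec:stab}

All representations are continuous and unitary, and all integrals are taken with respect to Haar probability measure. We write $\|\cdot\|$ for the operator norm, so that $\|axb\|_2\le\|a\|\,\|x\|_2\,\|b\|$. This section is devoted to the following estimate.

\begin{theorem}\label{thm:stab}
Let $k\ge5$, $1\le l\le k$ and $0<\varepsilon\le\frac12$. Let $h\colon\SU(k)\to\U(l)$ be a Borel map such that
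\[
\|h(xy)-h(x)h(y)\|_2\le\varepsilon\quad\text{for all }x,y,
\qquad
\|h(x_0)+1\|_2\le\varepsilon\quad\text{for some }x_0.
\]
Then $l\ge(1-\varepsilon^2)^2k$. Moreover, for one of the two representations $\rho(x)=x$ and $\rho(x)=\overline x$ there is $w\in\U(k)$ with
\[
\|(h(x)\oplus1_{k-l})-w\rho(x)w^*\|_2\le10\,\varepsilon\qquad(x\in\SU(k)).
\]
\end{theorem}

We need one classical fact about highest weights; see \cite{FH} for background.

\begin{lemma}\label{lem:small}
For $k\ge5$, every nontrivial irreducible representation of $\SU(k)$ of dimension less than $2k$ is equivalent to $x\mapsto x$ or to $x\mapsto\overline x$.
\end{lemma}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_k=0$ be the highest weight. The distinct rearrangements of $\mu$ are distinct weights, so there are fewer than $2k$ of them. A descent $\mu_j>\mu_{j+1}$ with $2\le j\le k-2$ would give at least $\binom kj\ge2k$ rearrangements, and descents at both $1$ and $k-1$ would give at least $k(k-1)$. Hence $\mu=(a,0,\dots,0)$ or $\mu=(a,\dots,a,0)$ with $a\ge1$, and the representation is $\mathrm{Sym}^a(\bbC^k)$ or its dual. Its dimension $\binom{k+a-1}{a}$ is less than $2k$ only for $a=1$.
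\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
\emph{Step 1: a large Fourier coefficient.}
Let $\rho\colon\SU(k)\to\U(d_\rho)$ run through the irreducible representations, one from each equivalence class. On the Hilbert space of $l\times d_\rho$ matrices, with inner product $\tr(Y^*X)$, define a contraction $A_\rho$ by
\[
A_\rho X=\int h(x)X\rho(x)^*\,dx.
\]
Thus $A_\rho=\int h(x)\otimes\overline{\rho(x)}\,dx$ is a Fourier coefficient of $h$, and $A_\rho^2$ is the corresponding coefficient of the convolution $h*h$. Plancherel's formula, applied to the matrix entries of $h$ and $h*h$, gives
\begin{align}
\sum_\rho d_\rho\tr(A_\rho^*A_\rho)&=\int\tr\bigl(h(x)^*h(x)\bigr)\,dx=l,\label{eq:two}\\
\sum_\rho d_\rho\re\tr(A_\rho^*A_\rho^2)&=\iint\re\tr\bigl(h(xy)^*h(x)h(y)\bigr)\,dx\,dy\ge\Bigl(1-\frac{\varepsilon^2}2\Bigr)l.\label{eq:three}
\end{align}
The last inequality uses $\re\tau(u^*v)=1-\frac12\|u-v\|_2^2$ for unitaries $u,v$.

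By \eqref{eq:two}, the numbers $q_\rho=d_\rho\tr(A_\rho^*A_\rho)/l$ sum to $1$. Let $\lambda_\rho\le1$ be the largest eigenvalue of $B_\rho=\frac12(A_\rho+A_\rho^*)$. Since $\re\tr(A_\rho^*A_\rho^2)=\tr(A_\rho^*B_\rho A_\rho)\le\lambda_\rho\tr(A_\rho^*A_\rho)$, we get from \eqref{eq:three} that
\begin{equation}\label{eq:mean}
\sum_\rho q_\rho(1-\lambda_\rho)\le\varepsilon^2/2.
\end{equation}
The coefficient at the trivial representation is the matrix $A_1=\int h(x)\,dx=\int h(x_0x)\,dx$, and
\[
2\|A_1\|_2\le\|A_1-h(x_0)A_1\|_2+\|(h(x_0)+1)A_1\|_2\le2\varepsilon.
\]
So $q_1=\|A_1\|_2^2<\frac12$, and by \eqref{eq:mean} some nontrivial $\rho$ has $\lambda_\rho\ge1-\varepsilon^2$. Fix this $\rho$. By \eqref{eq:two},
\[
(1-\varepsilon^2)^2d_\rho\le d_\rho\|A_\rho\|^2\le l\le k.
\]
In particular $d_\rho\le16k/9<2k$. By Lemma~\ref{lem:small} we may take $\rho(x)=x$ or $\rho(x)=\overline x$. Then $d_\rho=k$, and the bound on $l$ follows.

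\smallskip
\emph{Step 2: the eigenvector is almost unitary.}
Take an eigenvector of $B_\rho$ for $\lambda_\rho$, append $k-l$ zero rows, and rescale to obtain $X\in\M_k(\bbC)$ with $\|X\|_2=1$. With $H(x)=h(x)\oplus1_{k-l}$ we have
\begin{equation}\label{eq:X}
\int\re\tau\bigl(X^*H(x)X\rho(x)^*\bigr)\,dx=\lambda_\rho\ge1-\varepsilon^2.
\end{equation}
Write $X=wp$ with $w\in\U(k)$ and $p\ge0$, so that $\|p\|_2=1$. For unitaries $u,v$, the Cauchy--Schwarz inequality gives $\|p^{1/2}vp^{1/2}\|_2^2=\tau(pv^*pv)\le1$, and then
\[
|\tau(pvpu^*)|\le\|p^{1/2}vp^{1/2}\|_2\,\|p^{1/2}u^*p^{1/2}\|_2\le\tau(pupu^*)^{1/2}.
\]
Use this in \eqref{eq:X} with $v=w^*H(x)w$ and $u=\rho(x)$. Since $\int\rho(x)p\rho(x)^*\,dx=\tau(p)1$ by Schur's lemma, we obtain
\[
1-\varepsilon^2\le\Bigl(\int\tau\bigl(p\rho(x)p\rho(x)^*\bigr)\,dx\Bigr)^{1/2}=\tau(p).
\]
Hence $\|X-w\|_2^2=\|p-1\|_2^2=2-2\tau(p)\le2\varepsilon^2$.

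\smallskip
\emph{Step 3: the uniform bound.}
Inequality \eqref{eq:X} also says that $\int\|H(x)X-X\rho(x)\|_2^2\,dx\le2\varepsilon^2$. Replacing $X$ by $w$ and putting $\pi(x)=w\rho(x)w^*$, we get
\[
\int\|H(x)-\pi(x)\|_2\,dx\le3\sqrt2\,\varepsilon.
\]
The multiplicative defect of $H$ is at most that of $h$. So for all $x,y$,
\begin{align*}
\|H(x)-\pi(x)\|_2&=\|H(x)H(y)-\pi(x)H(y)\|_2\\
&\le\varepsilon+\|H(xy)-\pi(xy)\|_2+\|\pi(y)-H(y)\|_2.
\end{align*}
Integrating over $y$ yields $\|H(x)-\pi(x)\|_2\le(1+6\sqrt2)\varepsilon\le10\varepsilon$.
\end{proof}

\section{Reduced products of unitary groups}\label{sec:groups}

\subsection{Definitions and statements}\label{subsec:prelim}

Finitely many coordinates never matter, so we assume $k_n,l_n\ge5$. Every $u\in\U(k)$ equals $zv$ for some $v\in\SU(k)$ and some scalar $z$ with $|z-1|\le\pi/k$. Hence every element of $\UHS[\bk]$ has a representative in $\prod_n\SU(k_n)$.

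We recall the construction of $\Gamma$. If $k_n\le m_n$ and $k_n/m_n\to1$, the padding map $[u_n]_n\mapsto[u_n\oplus1_{m_n-k_n}]_n$ is an injective homomorphism $\UHS[\bk]\to\UHS[\mathbf m]$. To see that it is onto, let $a=u|a|$, with $u\in\U(k)$, be the upper left $k\times k$ corner of some $v\in\U(m)$. Then $1-a^*a$ has rank at most $m-k$, and so has $u-a$. Thus $v-(u\oplus1_{m-k})$ has rank at most $3(m-k)$ and operator norm at most $2$, so its trace norm tends to zero as $k/m\to1$. Whenever $k_n/l_n\to1$, the isomorphism $\Gamma$ is obtained by identifying both $\UHS[\bk]$ and $\UHS[\bl]$ with $\UHS[\mathbf m]$, where $m_n=\max(k_n,l_n)$.

\begin{definition}
For $T\subseteq\bbN$, let $c_T$ be the automorphism that replaces $u_n$ by $\overline{u_n}$ for $n\in T$ and leaves the other coordinates unchanged. An isomorphism $\UHS[\bk]\to\UHS[\bl]$ is \emph{standard} if $k_n/l_n\to1$ and it equals $\Ad_w\circ c_T\circ\Gamma$ for some $w\in\UHS[\bl]$ and $T\subseteq\bbN$.
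\end{definition}

Since $c_T$ is an involution and commutes with padding, the inverse of a standard isomorphism is standard. The next two results are proved in $\mathsf{ZFC}$, in Subsections~\ref{subsec:pf} and~\ref{subsec:cr}. They establish (PF) and (CR).

\begin{proposition}\label{prop:pf}
Every isomorphism $\UHS[\bk]\to\UHS[\bl]$ of product form is standard.
\end{proposition}

\begin{theorem}\label{thm:cr}
The direct factors of $G=\UHS[\bk]$ are exactly the subgroups
\[
G_S=\{a\in G:a=_{\bbN\setminus S}1\}\qquad(S\subseteq\bbN).
\]
Consequently, for every isomorphism $\varphi\colon\UHS[\bk]\to\UHS[\bl]$ there is $\theta\in\Aut(\pow(\bbN)/\Fin)$ such that $a=_Sb\iff\varphi(a)=_{\theta(S)}\varphi(b)$ for all $a,b,S$.
\end{theorem}

Together they give the rigidity theorem.

\begin{theorem}[De Bondt--Thom]\label{thm:main}
Assume $\axioms$. Then every group isomorphism $\varphi\colon\UHS[\bk]\to\UHS[\bl]$ is trivial. Each $\alpha_n$ can be taken of the form $v\mapsto w_nvw_n^*$ or $v\mapsto w_n\overline vw_n^*$ with $w_n\in\U(l_n)$.
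\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cr}, Theorem~\ref{thm:lifting} applies to $\varphi$. It gives an almost permutation $f$ such that the isomorphism $\varphi\circ\psi_f^{-1}\colon\UHS[\bk\circ f]\to\UHS[\bl]$ is of product form. By Proposition~\ref{prop:pf}, $k_{f(n)}/l_n\to1$ and $\varphi=\Ad_w\circ c_T\circ\Gamma\circ\psi_f$ for some $w$ and $T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pf}}\label{subsec:pf}

Let $\varphi([u_n]_n)=[h_n(u_n)]_n$ be an isomorphism, where $h_n\colon\U(k_n)\to\U(l_n)$.

\smallskip
\emph{The case where $l_n\le k_n$ for all $n$.}
Using finite nets, choose Borel maps $r_n\colon\U(k_n)\to\U(k_n)$ with finite image and $\|r_n(u)-u\|_2\le2^{-n}$ for all $u$. Since $[r_n(u_n)]_n=[u_n]_n$, the maps $h_n\circ r_n$ also implement $\varphi$. So we may assume that each $h_n$ is Borel. Put
\[
\delta_n=\sup_{x,y\in\U(k_n)}\|h_n(xy)-h_n(x)h_n(y)\|_2,
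\]
and choose pairs $x_n,y_n$ at which this norm is at least $\delta_n/2$. The identity $\varphi([x_ny_n]_n)=\varphi([x_n]_n)\varphi([y_n]_n)$ shows that $\delta_n\to0$. As $-1$ lies in the image of $\varphi$, there are also $z_n\in\SU(k_n)$ with $\|h_n(z_n)+1\|_2\to0$.

Thus, for large $n$, Theorem~\ref{thm:stab} applies to $h_n|_{\SU(k_n)}$ with some $\varepsilon_n\to0$. It gives $l_n/k_n\to1$, as well as $w_n\in\U(k_n)$ and $\rho_n$ such that
\[
[h_n(u_n)\oplus1_{k_n-l_n}]_n=[w_n\rho_n(u_n)w_n^*]_n\qquad\text{whenever }u_n\in\SU(k_n).
\]
Let $w=[w_n]_n$, and let $T$ be the set of $n$ for which $\rho_n$ is complex conjugation. Since such sequences $(u_n)_n$ represent all elements of $\UHS[\bk]$, we have $\Gamma^{-1}\circ\varphi=\Ad_w\circ c_T$. Hence $\varphi=\Ad_{\Gamma(w)}\circ c_T\circ\Gamma$ is standard.

\smallskip
\emph{The general case.}
We first check that $\varphi^{-1}$ is of product form. For $v\in\U(l_n)$ choose $g_n(v)\in\U(k_n)$ with
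\[
\|h_n(g_n(v))-v\|_2\le\dist\bigl(v,h_n(\U(k_n))\bigr)+2^{-n}.
\]
Along any sequence $(v_n)_n$ the right-hand side tends to zero, because $[v_n]_n$ is in the image of $\varphi$. So $\varphi^{-1}([v_n]_n)=[g_n(v_n)]_n$.

Let $S=\{n:l_n\le k_n\}$. Being of product form, $\varphi$ and $\varphi^{-1}$ induce mutually inverse isomorphisms of product form between the reduced products indexed by $S$, and likewise for $\bbN\setminus S$. If one of these sets is finite, we discard it. By the first case, $\varphi$ is standard over $S$ and $\varphi^{-1}$ is standard over $\bbN\setminus S$. Hence $\varphi$ is standard over both sets. Joining the two sequences of unitaries and the two sets of conjugated coordinates shows that $\varphi$ is standard.\qed

\subsection{Proof of Theorem~\ref{thm:cr}}\label{subsec:cr}

For $u\in\U(k)$ let
\[
s(u)=\|u-\tau(u)1\|_2=(1-|\tau(u)|^2)^{1/2}
\]
be the distance from $u$ to $\bbC1$. Then $s(uv)\le\|uv-\tau(u)\tau(v)1\|_2\le s(u)+s(v)$.

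\begin{lemma}\label{lem:schur}
For $k\ge2$ and $u,v\in\U(k)$ there is a conjugate $v'$ of $v$ with $\|uv'-v'u\|_2\ge s(u)s(v)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be the eigenvalues of $u$. The operator $L(x)=ux-xu$ on $\M_k(\bbC)$ is normal with eigenvalues $z_i-z_j$, so
\[
\tr(L^*L)=\sum_{i,j}|z_i-z_j|^2=2k^2s(u)^2.
\]
It vanishes on $\bbC1$ and preserves the space of trace zero matrices, on which $\U(k)$ acts irreducibly by conjugation. By Schur's lemma, averaging $L^*L$ over this action gives the scalar $\tr(L^*L)/(k^2-1)$ on that space. Evaluating at $v-\tau(v)1$, we find
\[
\int\|L(gvg^*)\|_2^2\,dg=\frac{2k^2}{k^2-1}\,s(u)^2s(v)^2.
\]
Take $v'=gvg^*$, where $g$ maximizes the integrand.
\end{proof}

The second lemma comes from a special case of Got\^o's theorem~\cite{Goto}, whose usual proof we include.

\begin{lemma}\label{lem:commutator}
Every element of $\UHS[\bk]$ is a commutator.
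\end{lemma}

\begin{proof}
It suffices to write each element of $\SU(k)$ as a commutator in $\U(k)$. We may assume that the element is $\diag(z_1,\dots,z_k)$, with $z_1\cdots z_k=1$. It then equals $tct^{-1}c^{-1}$, where $t=\diag(z_1,z_1z_2,\dots,z_1\cdots z_k)$ and $c$ is the cyclic shift $e_i\mapsto e_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Clearly $G=G_S\times G_{\bbN\setminus S}$ for every $S$. Conversely, let $G=A\times B$ be an internal direct product. Each $x=[x_n]_n\in A$ commutes with every conjugate of each $y=[y_n]_n\in B$. Applying Lemma~\ref{lem:schur} in every coordinate, we get
\begin{equation}\label{eq:orth}
s(x_n)s(y_n)\to0\qquad(x\in A,\ y\in B).
\end{equation}
Choose $u_n\in\U(k_n)$ of trace zero, and write $[u_n]_n=ab$ with $a=[a_n]_n\in A$ and $b=[b_n]_n\in B$. Then $s(a_n)+s(b_n)\ge s(a_nb_n)\to1$. Put $S=\{n:s(a_n)\ge\frac13\}$, so that $s(b_n)\ge\frac13$ for all large $n\notin S$.

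By \eqref{eq:orth} with $x=a$, every $y\in B$ satisfies $s(y_n)\to0$ along $S$. Hence every commutator of two elements of $B$ lies in $G_{\bbN\setminus S}$. As $B\cong G/A$, Lemma~\ref{lem:commutator} shows that all elements of $B$ are such commutators. So $B\subseteq G_{\bbN\setminus S}$. In the same way, \eqref{eq:orth} with $y=b$ gives $A\subseteq G_S$. Since $AB=G$, both inclusions are equalities.

Next, $G_S\subseteq G_T$ holds if and only if $S\setminus T$ is finite, as one sees from the element that is $-1$ on $S$ and $1$ elsewhere. Thus $S\mapsto G_S$ identifies $\pow(\bbN)/\Fin$ with the set of direct factors of $G$, ordered by inclusion. An isomorphism $\varphi$ from $G$ onto $G'=\UHS[\bl]$ therefore induces an order automorphism $\theta$ of $\pow(\bbN)/\Fin$ with $\varphi(G_S)=G'_{\theta(S)}$. Order automorphisms of a Boolean algebra are Boolean automorphisms, so $\theta$ preserves complements. Since $a=_Sb$ means $a^{-1}b\in G_{\bbN\setminus S}$, the last assertion follows.
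\end{proof}

\section{Reduced products of matrix algebras}\label{sec:algebras}

Let $\MHS[\bk]$ be the $*$-algebra of operator norm bounded sequences in $\prod_n\M_{k_n}(\bbC)$, modulo those with $\|a_n\|_2\to0$. The maps $\psi_f$ and $\Gamma$ extend to $*$-isomorphisms of these algebras, the latter by padding with zero blocks. The following is \cite[Theorem~5.1]{DT2}, and we deduce it as is done there.

\begin{corollary}
Assume $\axioms$. For every $*$-isomorphism $\varphi\colon\MHS[\bk]\to\MHS[\bl]$ there are an almost permutation $f$ with $k_{f(n)}/l_n\to1$ and $w\in\UHS[\bl]$ such that $\varphi=\Ad_w\circ\Gamma\circ\psi_f$.
\end{corollary}

\begin{proof}
If $a=u|a|$ with $u$ unitary, then $\|a-u\|_2\le\|a^*a-1\|_2$. So the unitary group of $\MHS[\bk]$ is $\UHS[\bk]$. By the proof of Theorem~\ref{thm:main}, $\varphi$ agrees on this group with some $\Ad_w\circ c_T\circ\Gamma\circ\psi_f$. Since $\varphi(i1)=i1$, the set $T$ is finite and $c_T$ is the identity. The unitaries span the algebra, and the claim follows.
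\end{proof}

\end{document}
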